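\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title{An operator bound for the Picard filter.\\
Application to the leading error coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Crisan, Kurtz and Ortiz-Latorre on the leading error coefficient for Picard's discretization of the filtering problem. First, we test the error against arbitrary functionals of the signal path. The first order error bound then follows from the orthogonality of martingale increments and Gronwall's inequality. Second, we identify the forcing term of the error equation by one application of It\^o's formula. Third, we pass to the limit. The proof uses no Malliavin calculus, no It\^o--Taylor expansion and no previously known rate of convergence. It needs two derivatives of the coefficients instead of six.
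\end{abstract}

\section{Introduction}

A filter estimates the state of a hidden process from noisy measurements. In the classical theory the measurements arrive continuously, whereas a computation can use them at only finitely many times. One would like to know how large the resulting error is, and what its leading term looks like.

The basic discretization freezes the signal at the grid points inside the likelihood. With step $1/n$, the likelihood is in general approximated only to order $n^{-1/2}$, yet Picard \cite{Pic} proved that the filter is approximated to order $n^{-1}$. Tanaka \cite{Tan} extended this bound to $L^p$ norms and measurable test functions, and Crisan and Ortiz-Latorre \cite{COL} constructed schemes of every order. Both papers rely on Malliavin calculus. Ogihara and Tanaka \cite{OT} found the limit law, at a fixed time, of $\sqrt n$ times the error. Their models allow correlated noise; for the model considered here that limit is zero.

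The work of Crisan, Kurtz and Ortiz-Latorre \cite{CKO} goes one step further. Its main result, Theorem 4.4, says that $n$ times the error is relatively compact as a process, and that its limit points solve a linear stochastic partial differential equation driven by the observation and by a new Brownian motion. The proof has two substantial ingredients. One is the first order error bound, which is imported from \cite{COL}. The other is an It\^o--Taylor expansion of a weighted particle system, whose main lemma has thirteen remainder terms.

We replace both ingredients by short direct arguments. The idea is as follows. Let $L$ and $L^n$ be the exact and the discretized likelihood. Under the reference measure the signal $X$ and the observation $Y$ are independent, so $n(L_t-L^n_t)$ is the kernel of an integral operator
\[
F\longmapsto n\,\E\big[F\,(L_t-L_t^n)\,\big|\,Y\big]
\]
acting on functionals $F$ of the whole signal path. The $L^2$ norm of the kernel is typically of order $\sqrt n$, but the norm of the operator stays bounded. The reason is that \emph{$L^n_s$ depends on the signal only up to the last grid point before $s$}. Because of this, the large part of the error created in one grid interval sees only the martingale increment of $F$ over that interval, and these increments are orthogonal. Propagating the error amounts to multiplying $F$ by the bounded variable $h(X_s)$, where $h$ is the sensor function, so Gronwall's inequality closes the estimate. The same property of $L^n$ shows that the forcing term is the commutator of the generator with $h$.

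Several parts of this argument have precedents. The error bound is essentially that of \cite{Pic,Tan}, and our use of martingale increments is a discrete form of the martingale representation used there. Moving a signal functional inside an integral with respect to the observation is a device also used in \cite{OT}. Applying Gronwall's inequality to a whole class of test functions goes back to uniqueness proofs for the Zakai equation, such as that of Szpirglas \cite{Szp}. The final compactness argument, including the process $R^n$ below, follows \cite{CKO} and rests on the convergence theorem for stochastic integrals in \cite{KP}. Our contribution is the proofs of Propositions \ref{pr:bound} and \ref{pr:eq}. No result of \cite{CKO,COL,OT,Pic,Tan} is assumed.

First, in Section \ref{sec:frame}, we describe the model and write down the equation for the error in the likelihood. Second, in Section \ref{sec:rate}, we prove the operator bound. Third, in Section \ref{sec:lead}, we prove the theorem of \cite{CKO}, which appears here as Theorem \ref{th:main}. The Appendix states the two general facts on weak convergence that we quote.

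\section{The filtering framework}\label{sec:frame}

\subsection{The model}

Let $C_P^k$ denote the $k$ times continuously differentiable functions on $\R^{d_X}$ that have polynomial growth together with their derivatives of order at most $k$. The signal solves
\[
X_t=X_0+\int_0^t\sigma(X_s)\,dB_s+\int_0^t b(X_s)\,ds,
\]
where $B$ is a standard Brownian motion and $X_0$ is independent of $B$ and has moments of all orders. The observation is $\int_0^t h(X_s)\,ds$ plus an independent $d_Y$-dimensional Brownian motion. We assume that
\begin{equation}\label{eq:hyp}
\sigma,b,h\in C_P^2,\qquad \sigma\text{ and }b\text{ are Lipschitz},\qquad h\text{ is bounded}.
\end{equation}
This is weaker than the assumption $\sigma,b,h\in C_b^6$ of \cite{CKO}; see Remark \ref{rem:unb} for unbounded $h$. The generator of $X$ is $A\psi=\frac12\operatorname{tr}(\sigma\sigma^T\nabla^2\psi)+b\cdot\nabla\psi$. Operators and functionals act on vectors coordinatewise.

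\subsection{The reference probability space}

As in \cite{CKO}, we work under the reference measure $Q$, for which the observation $Y$ is a standard Brownian motion independent of $(X_0,B)$. The expectation $\E$, the norms $\|\cdot\|_p$ and convergence in law $\Rightarrow$ all refer to $Q$. Put
\[
\cX_t=\sigma(X_0,B_s:s\le t),\qquad \cY_t=\sigma(Y_s:s\le t),\qquad \cX=\cX_\infty,\qquad \cY=\cY_\infty,
\]
with the usual augmentations. We take the sample space to be a product, one factor carrying $(X_0,B)$ and the other $Y$, and we write $\hE$ for integration over the first factor. Thus $\hE[\xi]=\E[\xi|\cY]$, and this equals $\E[\xi|\cY_t]$ when $\xi$ is $\cX\vee\cY_t$-measurable.

By independence, $Y$ is a Brownian motion for the filtration $\{\cX\vee\cY_s\}$, and $B$ is one for $\{\cX_s\vee\cY\}$. We use the following standard rules.

\begin{lemma}\label{lem:rules}
Let $p\ge2$ and $0\le r\le t$. Let $H$ be progressive for $\{\cX\vee\cY_s\}$ and $K$ progressive for $\{\cX_s\vee\cY\}$, with $\E\int_0^t(|H_s|^2+|K_s|^2)\,ds<\infty$. Then:
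\begin{itemize}
\item[(a)] $\|\hE[F\xi]\|_p\le\|F\|_2\|\xi\|_p$ for $F\in L^2(\cX)$ and $\xi\in L^p$;
\item[(b)] $\hE\big[\int_0^tH_s\cdot dY_s\big]=\int_0^t\hE[H_s]\cdot dY_s$;
\item[(c)] $\hE\big[\xi\int_r^tK_s\cdot dB_s\big]=0$ for $\xi\in L^2(\cX_r\vee\cY)$;
\item[(d)] $\big\|\int_r^tH_s\cdot dY_s\big\|_p^2\le c_p\int_r^t\|H_s\|_p^2\,ds$ for a constant $c_p$, and likewise for $K$ and $B$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use $|\hE[F\xi]|\le\|F\|_2\,\hE[\xi^2]^{1/2}$ and Jensen's inequality. Identity (b) is clear for step processes and extends by the It\^o isometry. For (c), condition on $\cX_r\vee\cY$ first. Part (d) follows from the Burkholder--Davis--Gundy and Minkowski inequalities.
\end{proof}

\subsection{The discretization and its error}

Let $\tau_n(s)=\lfloor ns\rfloor/n$. The likelihood $L$ and its discretization $L^n$ are the stochastic exponentials given by
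\[
dL_s=L_s\,h(X_s)\cdot dY_s,\qquad dL^n_s=L^n_s\,h(X_{\tau_n(s)})\cdot dY_s,\qquad L_0=L^n_0=1.
\]
The exponential formula for $L^n$ shows that
\begin{equation}\label{eq:key}
L^n_s\ \text{ is }\ \cX_{\tau_n(s)}\vee\cY\text{-measurable}.
\end{equation}
For all finite $T$ and $q\ge2$,
\begin{equation}\label{eq:mom}
\sup_n\Big\|\sup_{t\le T}\big(|X_t|+L_t+L^n_t\big)\Big\|_q<\infty .
\end{equation}
For $X$ this is the usual moment bound for an equation with Lipschitz coefficients. For $L$ and $L^n$ it follows from Doob's inequality, since their $q$-th moments at time $T$ are at most $\exp(\frac12q(q-1)T\|h\|_\infty^2)$. The bound \eqref{eq:mom} supplies the integrability needed in every application of Lemma \ref{lem:rules}.

For $\psi\in C_P^0$, the unnormalized filter, its Picard approximation and the rescaled error are
\[
\rho_t(\psi)=\hE[\psi(X_t)L_t],\qquad \rho^n_t(\psi)=\hE[\psi(X_t)L^n_t],\qquad U^n_t(\psi)=n\big(\rho_t(\psi)-\rho^n_t(\psi)\big).
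\]
These processes are $\{\cY_t\}$-adapted, and they are continuous by \eqref{eq:mom} and dominated convergence. Set $V^n=n(L-L^n)$ and $\Delta^n_s=h(X_s)-h(X_{\tau_n(s)})$. Subtracting the equations for $L$ and $L^n$ gives
\begin{equation}\label{eq:V}
V^n_t=\int_0^t\big\{V^n_s\,h(X_s)+nL^n_s\Delta^n_s\big\}\cdot dY_s .
\end{equation}

\section{Order of convergence of the discretization}\label{sec:rate}

We now allow the test function to depend on the whole signal path. For $F$ in $\cD=\bigcap_{q<\infty}L^q(\cX)$, define
\[
U^n_t[F]=\hE[FV^n_t],\qquad G^n_t[F]=n\,\hE[FL^n_t\Delta^n_t].
\]
In particular, $U^n_t(\psi)=U^n_t[\psi(X_t)]$. Constants $C$ may change from line to line. They depend on $p$, $T$ and the model, but never on $n$ or $F$.

\begin{proposition}\label{pr:bound}
For each $p\ge2$ and $T>0$,
\[
\|U^n_t[F]\|_p\le C\|F\|_2,\qquad t\le T,\quad F\in\cD,\quad n\ge1 .
\]
\end{proposition}

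\begin{proof}
The variable $F$ is known at time $0$ in the filtration $\{\cX\vee\cY_s\}$. We may therefore multiply \eqref{eq:V} by $F$, move $F$ inside the integral, and apply Lemma \ref{lem:rules}(b):
\begin{equation}\label{eq:UF}
U^n_t[F]=\int_0^t\big\{U^n_s[Fh(X_s)]+G^n_s[F]\big\}\cdot dY_s .
\end{equation}

We first estimate $G^n$. Let $F_k=\E[F|\cX_{k/n}]$, and let $s\le T$ with $\tau_n(s)=k/n$. By It\^o's formula,
\[
\Delta^n_s=a_s+m_s,\qquad a_s=\int_{k/n}^sAh(X_u)\,du,\qquad m^i_s=\int_{k/n}^s(\sigma^T\nabla h_i)(X_u)\cdot dB_u ,
\]
so $\|a_s\|_{2p}\le Cn^{-1}$ and $\|\Delta^n_s\|_{2p}\le Cn^{-1/2}$. The product $L^n_s\Delta^n_s$ is measurable for $\cX_{(k+1)/n}\vee\cY$, and $\cY$ is independent of $\cX$. Hence we may replace $F$ by $F_{k+1}$ in the definition of $G^n_s[F]$. Moreover $\hE[F_kL^n_sm_s]=0$, by \eqref{eq:key} and Lemma \ref{lem:rules}(c). It follows that
\[
G^n_s[F]=n\,\hE\big[F_kL^n_sa_s\big]+n\,\hE\big[(F_{k+1}-F_k)L^n_s\Delta^n_s\big].
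\]
Lemma \ref{lem:rules}(a), H\"older's inequality and \eqref{eq:mom} now give
\[
\|G^n_s[F]\|_p\le C\|F\|_2+C\sqrt n\,\|F_{k+1}-F_k\|_2 .
\]
Each grid interval has length $1/n$, and the increments $F_{k+1}-F_k$ are orthogonal. Therefore
\[
\int_0^T\|G^n_s[F]\|_p^2\,ds\le C\|F\|_2^2+C\sum_{k\ge0}\|F_{k+1}-F_k\|_2^2\le C\|F\|_2^2 .
\]

Applying Lemma \ref{lem:rules}(d) to \eqref{eq:UF}, we obtain, for $t\le T$,
\begin{equation}\label{eq:rec}
\|U^n_t[F]\|_p^2\le 2c_p\int_0^t\sum_{i=1}^{d_Y}\|U^n_s[Fh_i(X_s)]\|_p^2\,ds+C\|F\|_2^2 .
\end{equation}
Let $u_n(t)$ be the least constant such that $\|U^n_s[F]\|_p^2\le u_n(t)\|F\|_2^2$ for all $s\le t$ and $F\in\cD$. The function $u_n$ is nondecreasing, and it is finite by Lemma \ref{lem:rules}(a) and \eqref{eq:mom}. Since $Fh_i(X_s)\in\cD$ and $\sum_i\|Fh_i(X_s)\|_2^2\le\|h\|_\infty^2\|F\|_2^2$, inequality \eqref{eq:rec} yields
\[
u_n(t)\le 2c_p\|h\|_\infty^2\int_0^tu_n(s)\,ds+C .
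\]
Gronwall's inequality completes the proof.
\end{proof}

Taking $F=\psi(X_t)$, we conclude that
\begin{equation}\label{eq:apriori}
\sup_n\,\sup_{t\le T}\|U^n_t(\psi)\|_p<\infty,\qquad \psi\in C_P^0,\quad p\ge2 .
\end{equation}
This is the only consequence of Proposition \ref{pr:bound} that we need.

\begin{remark}\label{rem:unb}
One may drop the boundedness of $h$ and assume \eqref{eq:mom} instead. Only the last step above changes. Let $w_t=\exp(4c_p\int_0^t|h(X_s)|^2ds)$. This variable has all moments, because $\E[L_t^q]=\E[\exp(\frac12q(q-1)\int_0^t|h(X_s)|^2ds)]$. Let $u<\infty$ be the least constant such that $\|U^n_t[F]\|_p^2\le u\,\E[F^2w_t]$ for all $t\le T$ and $F\in\cD$. Since $4c_p\int_0^t|h(X_s)|^2w_s\,ds\le w_t$, inequality \eqref{eq:rec} gives $u\le u/2+C$. Thus \eqref{eq:apriori} still holds, and so do the results of the next section.
\end{remark}

\section{The leading error coefficient}\label{sec:lead}

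Informally, we want an expansion $\rho^n_t\approx\rho_t-\frac1nU_t$ together with an equation for $U$. The precise statement is Theorem \ref{th:main}. The equation involves the commutator $D=(D_1,\dots,D_{d_Y})$ of the generator with multiplication by $h$:
\[
D_i\psi=A(\psi h_i)-h_iA\psi=\psi Ah_i+\nabla\psi^T\sigma\sigma^T\nabla h_i .
\]
The last term is the trace of the symmetric part of $\sigma^T\nabla\psi\,\nabla h_i^T\sigma$, which is written $\operatorname{tr}(\widetilde O_{\sigma,\psi,h_i})$ in \cite{CKO}.

Two preliminary results are needed. The first produces the additional noise. As in \cite{CKO}, let
\[
R^n_t=2\sqrt3\int_0^t\Big(n\big(s-\tau_n(s)\big)-\frac12\Big)\,dY_s,
\]
so that
\begin{equation}\label{eq:split}
n\big(s-\tau_n(s)\big)\,dY_s=\frac12\,dY_s+\frac1{2\sqrt3}\,dR^n_s .
\end{equation}

\begin{lemma}\label{lem:R}
The pair $(Y,R^n)$ converges in law to a standard $2d_Y$-dimensional Brownian motion $(Y,\cR)$.
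\end{lemma}

\begin{proof}
We have $R^n_t=\int_0^tg(ns)\,dY_s$, where $g$ is $1$-periodic and $g(u)=\sqrt3\,(2u-1)$ on $[0,1)$. Since $g$ is bounded, Lemma \ref{lem:rules}(d) and Theorem \ref{th:kol} give tightness. The process $(Y,R^n)$ is centered and Gaussian, and the pairs $(Y^i,R^{n,i})$ are independent for different $i$. As $\int_0^1g=0$ and $\int_0^1g^2=1$,
\[
\E[Y^i_rR^{n,i}_t]=\int_0^{r\wedge t}g(ns)\,ds\to0,\qquad
\E[R^{n,i}_rR^{n,i}_t]=\int_0^{r\wedge t}g(ns)^2\,ds\to r\wedge t .\qedhere
\]
\end{proof}

The second result is an equation for $U^n$. It is proved in Section \ref{sec:proofeq}.

\begin{proposition}\label{pr:eq}
For $\psi\in C_P^2$,
\begin{equation}\label{eq:Un}
U^n_t(\psi)=\int_0^tU^n_s(A\psi)\,ds
+\int_0^t\Big\{U^n_s(\psi h)+n\big(s-\tau_n(s)\big)\rho_s(D\psi)+\varepsilon^n_s\Big\}\cdot dY_s,
\end{equation}
where $\varepsilon^n$ is $\{\cY_s\}$-progressive and, for each $T$, the quantity $\sup_{s\le T}\|\varepsilon^n_s\|_4$ is finite and tends to zero as $n\to\infty$.
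\end{proposition}

We come to the main result. It contains Theorem 4.4 of \cite{CKO}, where $\sigma,b,h\in C_b^6$ and $\varphi\in C_P^8$. The statement there mentions the Brownian motions $B_k$, $k\ge1$, that drive a particle system independent of $Y$. They play no part in our proof, but we keep them in the statement.

\begin{theorem}\label{th:main}
Assume \eqref{eq:hyp} and let $\varphi\in C_P^4$. The sequence
\[
\bU^n=\big(U^n(\varphi),\,U^n(A\varphi),\,U^n(\varphi h_1),\dots,U^n(\varphi h_{d_Y})\big)
\]
is relatively compact in law in $C_{\R^{2+d_Y}}[0,\infty)$. Every limit point $\bU=(U(\varphi),U(A\varphi),U(\varphi h))$ satisfies
\begin{equation}\label{eq:U}
\begin{split}
U_t(\varphi)={}&\int_0^tU_s(A\varphi)\,ds+\int_0^tU_s(\varphi h)\cdot dY_s\\
&+\frac12\int_0^t\rho_s(D\varphi)\cdot dY_s+\frac1{2\sqrt3}\int_0^t\rho_s(D\varphi)\cdot d\cR_s ,
\end{split}
\end{equation}
where $\cR$ is a standard Brownian motion independent of $Y$ and of all the $B_k$.

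More precisely, every subsequence has a further subsequence along which $(\bU^n,Y,R^n)$ converges in law. For any such limit $(\bU,Y,\cR)$, the pair $(Y,\cR)$ is a standard Brownian motion in the filtration of $(\bU,Y,\cR)$, and \eqref{eq:U} holds with $\rho$ the unnormalized filter of $Y$. The convergence holds jointly with $(B_k)_{k\ge1}$, which is independent of $(\bU,Y,\cR)$.
\end{theorem}

\begin{proof}
Let $\psi$ be one of $\varphi$, $A\varphi$, $\varphi h_i$. Then $\psi\in C_P^2$, so Proposition \ref{pr:eq} applies. By \eqref{eq:mom} and \eqref{eq:apriori}, every integrand in \eqref{eq:Un} is bounded in $L^4$, uniformly in $n$ and $s\le T$. Lemma \ref{lem:rules}(d) gives
\[
\|U^n_t(\psi)-U^n_r(\psi)\|_4\le C_\psi\,|t-r|^{1/2},\qquad r,t\le T .
\]
Since $U^n_0(\psi)=0$, Theorem \ref{th:kol} shows that $\{\bU^n\}$ is tight.

By Lemma \ref{lem:R}, the sequence $(\bU^n,\rho(D\varphi),Y,R^n)$ is tight as well. Consider any subsequence along which it converges in law. The law of $(Y,\rho(D\varphi))$ does not depend on $n$, so in the limit the second entry is still the same functional of $Y$. We may thus write the limit as $(\bU,\rho(D\varphi),Y,\cR)$.

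For each $n$, the increments of $(Y,R^n)$ after time $t$ are independent of $\cY_t$, and hence of the path of $(\bU^n,Y,R^n)$ up to time $t$. Also, $(\bU^n,Y,R^n)$ is a functional of $Y$, and hence is independent of $(B_k)_{k\ge1}$. Independence is preserved under convergence in law. Together with Lemma \ref{lem:R}, this proves the assertions about $(Y,\cR)$ and the $B_k$.

Finally, by \eqref{eq:split}, equation \eqref{eq:Un} for $\varphi$ reads
\begin{multline*}
U^n_t(\varphi)-\int_0^tU^n_s(A\varphi)\,ds-\int_0^tU^n_s(\varphi h)\cdot dY_s\\
-\frac12\int_0^t\rho_s(D\varphi)\cdot dY_s-\frac1{2\sqrt3}\int_0^t\rho_s(D\varphi)\cdot dR^n_s=\int_0^t\varepsilon^n_s\cdot dY_s .
\end{multline*}
By Doob's inequality, the right side tends to zero in probability, uniformly on bounded intervals. Apply Theorem \ref{th:KP} with $H^n=(\bU^n,\rho(D\varphi))$ and $M^n=(Y,R^n)$. It shows that the left side converges in law to the same expression formed with $\bU$ and $\cR$. That expression therefore vanishes identically, which is \eqref{eq:U}.
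\end{proof}

\subsection{Proof of Proposition \ref{pr:eq}}\label{sec:proofeq}

Since $B$ and $Y$ have zero covariation,
\[
d\big(\psi(X_s)V^n_s\big)=V^n_sA\psi(X_s)\,ds+V^n_s(\sigma^T\nabla\psi)(X_s)\cdot dB_s+\psi(X_s)\,dV^n_s .
\]
Insert \eqref{eq:V}, integrate, and apply $\hE$. Fubini's theorem and Lemma \ref{lem:rules}(b),(c) give
\[
U^n_t(\psi)=\int_0^tU^n_s(A\psi)\,ds+\int_0^t\big\{U^n_s(\psi h)+G^n_s[\psi(X_s)]\big\}\cdot dY_s .
\]
This is \eqref{eq:Un} with
\[
\varepsilon^n_s=G^n_s[\psi(X_s)]-n\big(s-\tau_n(s)\big)\rho_s(D\psi).
\]

To estimate $\varepsilon^n_s$, put $r=\tau_n(s)$ and apply It\^o's formula on $[r,s]$ to the process $\psi(X_u)\big(h(X_u)-h(X_r)\big)$. It starts from zero, and its drift is
\[
A(\psi h)(X_u)-h(X_r)A\psi(X_u)=D\psi(X_u)+\Delta^n_u\,A\psi(X_u).
\]
Multiply by $nL^n_s$ and apply $\hE$. The integral with respect to $B$ disappears, by \eqref{eq:key} and Lemma \ref{lem:rules}(c). We are left with
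\[
G^n_s[\psi(X_s)]=n(s-r)\rho^n_s(D\psi)+\hE[\eta^n_sL^n_s],
\]
where
\[
\eta^n_s=n\int_r^s\big\{D\psi(X_u)-D\psi(X_s)+\Delta^n_u\,A\psi(X_u)\big\}\,du .
\]
Hence $\varepsilon^n_s=\hE[\eta^n_sL^n_s]-(s-r)U^n_s(D\psi)$. By Lemma \ref{lem:rules}(a), \eqref{eq:mom} and \eqref{eq:apriori},
\[
\sup_{s\le T}\|\varepsilon^n_s\|_4\le C\Big\|\sup_{s\le T}|\eta^n_s|\Big\|_2+\frac{C_\psi}{n}.
\]
The paths of $D\psi(X)$ and $h(X)$ are uniformly continuous on $[0,T]$, and that of $A\psi(X)$ is bounded there. So $\sup_{s\le T}|\eta^n_s|\to0$ almost surely. This supremum is bounded by a polynomial in $\sup_{s\le T}|X_s|$ that does not depend on $n$. By \eqref{eq:mom} and dominated convergence, its $L^2$ norm is finite and tends to zero. \qed

\appendix

\section{Appendix}

All processes below are continuous and take values in Euclidean spaces. Path space carries the topology of uniform convergence on bounded intervals.

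\subsection{Tightness}

We use Kolmogorov's criterion in the following form; see \cite[Chapter 2, Problem 4.11]{KS}.

\begin{theorem}\label{th:kol}
Suppose that $Z^n_0=0$ and that, for each $T$, there is a constant $C_T$ with $\E|Z^n_t-Z^n_r|^4\le C_T|t-r|^2$ for all $n$ and all $r,t\le T$. Then the laws of the $Z^n$ are tight, and hence relatively compact.
\end{theorem}

\subsection{Limits of stochastic integrals}

The following is a special case of \cite[Theorem 2.2]{KP}.

\begin{theorem}\label{th:KP}
For each $n$, let $H^n$ be adapted to a filtration in which $M^n$ is a martingale with $M^n_0=0$. Suppose that $\sup_n\E|M^n_t|^2<\infty$ for every $t$, and that $(H^n,M^n)\Rightarrow(H,M)$. Then $M$ is a semimartingale in a filtration to which $H$ is adapted, and
\[
\Big(H^n,\,M^n,\,\Big(\int_0^\cdot H^{n,j}_s\,dM^{n,l}_s\Big)_{j,l}\Big)\Rightarrow
\Big(H,\,M,\,\Big(\int_0^\cdot H^{j}_s\,dM^{l}_s\Big)_{j,l}\Big).
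\]
\end{theorem}

\end{document}
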